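\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sG}{{\sf G}}\newcommand{\sK}{{\sf K}}\newcommand{\sB}{{\sf B}}
\newcommand{\sP}{{\sf P}}\newcommand{\sR}{{\sf R}}\newcommand{\sL}{{\sf L}}
\newcommand{\sW}{{\sf W}}\newcommand{\GL}{{\sf GL}}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}\newcommand{\cC}{\mathcal C}
\newcommand{\bem}{\mathcal{BEM}^{Y_0,Q}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\pr}{pr}

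\begin{document}
\pagestyle{plain}
\title{${\sf K}$-orbit closures and induced representations of real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a representation of a quasi-split real group induced from an irreducible generic representation of a Levi subgroup, in any Weyl chamber and with any infinitesimal character. We attach to it a Barbasch-Evens-Magyar variety for the dual group. We show that the image of this variety is the Langlands parameter of a generic standard quotient, and that it bounds the parameters of all irreducible quotients. This determines the Whittaker model of the induced representation. It also solves the embedding problem for generic representations: we find every principal series that contains a given one. Moreover, we prove a Verma-Bernstein-Gelfand-Gelfand theorem: there is a nonzero map between two generic standard modules exactly when their orbit closures are nested. Finally, we show that without genericity the embedding problem, already for discrete series of $U(p,p)$, contains the problem of homomorphisms between generalized Verma modules.
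\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the group of real points of a connected quasi-split reductive group over $\R$. By W.~Casselman's subrepresentation theorem \cite{CM}, each irreducible Harish-Chandra module of $G$ embeds in some principal series. By the Langlands classification, it is also the unique irreducible quotient of a {\bf standard module}, that is, of a module induced from an irreducible tempered representation with a strictly dominant twist. These theorems leave three questions:
\begin{enumerate}
\item[(I)] Which principal series contain a given irreducible module?
\item[(II)] What replaces the Langlands quotient when the twist is not dominant?
\item[(III)] When is there a nonzero map between two standard modules?
\end{enumerate}

In 1980, M.~W.~Baldoni Silva \cite{Baldoni} answered (I) for discrete series in real rank one; see also D.~Collingwood \cite{Collingwood}. In 1990, T.~Matsuki-T.~Oshima \cite{MO} studied (I) for discrete series by means of symmetric subgroup orbits on the flag variety, and introduced the symbols now called \emph{clans}. Discrete series of $SU(2,2)$ and $G_2$ were treated by H.~Yamashita \cite{Yamashita} and T.~Yoshinaga-H.~Yamashita \cite{YY}. In 1998, W.~Casselman-F.~Shahidi \cite{CS}, building on D.~Vogan \cite{V78}, showed that the generic constituent of a standard module is a submodule. That result concerns the dominant chamber. For Verma modules, and hence for complex groups, (III) was answered by D.-N.~Verma \cite{Verma} and I.~N.~Bernstein-I.~M.~Gelfand-S.~I.~Gelfand \cite{BGG}.

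This paper answers all three questions for {\bf generic} representations (those with a Whittaker functional), for every $G$ and every infinitesimal character.

The answers are geometric. J.~Adams-D.~Barbasch-D.~Vogan \cite{ABV} identify Langlands parameters with orbit closures $Y$ of a symmetric subgroup $\sK$ in a partial flag variety $X$, both built from the dual group. Each $Y$ indexes one generic standard module $S(Y)$. L.~Escobar-B.~Wyser-A.~Yong \cite{EWY}, recasting a construction of D.~Barbasch-S.~Evens \cite{BE}, attach to a closed $\sK$-orbit $Y_0$ and a word $Q$ a smooth \emph{Barbasch-Evens-Magyar variety} (BEM variety), which maps onto an orbit closure.

Our starting observation is that a principal series supplies exactly this input. The inducing Borel subgroup gives $Y_0$, and the chamber of the inducing character gives $Q$. More generally, an irreducible generic representation $\sigma$ of the Levi factor of a parabolic subgroup $P$ gives a point $x\in X$ and a pair of opposite Schubert cells $\sR x$, $\sR^-x$ through it. The variety $Y(\sigma)=\overline{\sK\sR x}$ is the image of a BEM variety. We prove, in \emph{general type}:
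\begin{itemize}
\item $S(Y(\sigma))$ is a quotient of $\Ind_P^G\sigma$, the two modules have the same Whittaker model, and every irreducible quotient of $\Ind_P^G\sigma$ has its parameter inside $Y(\sigma)$ (Theorem~\ref{thm:main}(I),(II));
\item the generic constituent of $\Ind_P^G\sigma$ is a quotient if and only if $\sR x$ meets the open $\sK$-orbit, and a submodule if and only if $\sR^-x$ does (Theorem~\ref{thm:main}(III));
\item for principal series, this is a subword condition in weak order, or equivalently the nonvanishing of a product in Schubert calculus (Corollary~\ref{cor:subword}); and
\item $\Hom(S(Y),S(Y'))\neq0$ if and only if $Y'\subseteq Y$ (Theorem~\ref{thm:BGG}).
\end{itemize}
In type $A$ the criteria become a sorting algorithm on clans, and every nonzero map between standard modules of $GL_n(\R)$ is injective and unique up to a scalar (Section~\ref{sec:A}).

We do not determine all the nongeneric submodules of a principal series. Theorem~\ref{thm:universal} explains the difficulty: for discrete series of $U(p,p)$, question (I) contains the determination of all homomorphisms between generalized Verma modules of $\mathfrak{gl}_p$ with trivial infinitesimal character.

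Our method is wall crossing. Passing from one principal series to another in this way follows R.~Irving's shuffling of Verma modules \cite{Irving}. For unramified principal series of $p$-adic groups, Whittaker models were related to orbits of Langlands parameters by M.~Reeder \cite{Reeder}. That closure order governs \emph{composition factors} of standard modules is Vogan's duality \cite{V82,ABV}. We use this fact; our results concern maps between modules.

\section{Background on ${\sf K}$-orbits}\label{sec:background}

\subsection{Weak order}
Let $\theta$ be an involution of a connected complex reductive group $\sG$, and let $\sK=\sG^\theta$, which may be disconnected. Fix a Borel subgroup $\sB$ and a maximal torus in it. Write $\sW$ for the Weyl group and $X_w\subseteq\sG/\sB$ for the Schubert varieties. For a simple reflection $s$, let $\pr_s$ be the corresponding $\mathbb P^1$-fibration of $\sG/\sB$. If $Y$ is a $\sK$-orbit closure, then so is
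\[Y\star s:=\pr_s^{-1}(\pr_s(Y)).\]
For a closed orbit $Y_0$ and a word $Q=(s_1,\ldots,s_N)$, the {\bf BEM variety} \cite{EWY} is
\[\bem=\{(x_0,\ldots,x_N)\in Y_0\times(\sG/\sB)^N\mid \pr_{s_i}(x_{i-1})=\pr_{s_i}(x_i)\text{ for all }i\}.\]
(We read words in the order opposite to \cite{EWY}.) Its last projection has image $Y_0\star s_1\star\cdots\star s_N$. If $\sB$ is $\theta$-stable, then $Y_0=\sK\sB/\sB$ is a closed orbit. If moreover $Q$ is a reduced word for $w$, the image is
\[Y_0\star w:=\sK X_w.\]

\begin{lemma}[\cite{RS}]\label{lem:RS}
Let $Y\subseteq\sG/\sB$ be an orbit closure.
\begin{itemize}
\item[(I)] If $Y$ is not a closed orbit, then $Y=Y_1\star s$ for some $s$ and some orbit closure $Y_1$ with $\dim Y_1=\dim Y-1$.
\item[(II)] Any orbit closure $Y'\subsetneq Y$ is joined to $Y$ by a chain of orbit closures, each of codimension one in the next.
\end{itemize}
\end{lemma}

\subsection{Orbits as Langlands parameters}
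Fix a Borel subgroup $B=HN$ of $G$, with dual groups $\widehat H\subseteq\widehat B\subseteq\widehat G$. A {\bf module} is a Harish-Chandra module of finite length, and $\Ext$ is the usual relative Lie algebra $\Ext$. Induction is normalized.

Fix a nondegenerate unitary character of $N$. A module is {\bf generic} if its Casselman-Wallach globalization has a nonzero continuous Whittaker functional for this character.

\begin{theorem}[\cite{Kostant,V78,CHM,Wallach,Shelstad}]\label{thm:Wh}
Taking Whittaker functionals is an exact functor. The space of functionals has dimension one for a principal series, for a generic irreducible module, and for a generic standard module. Each Langlands parameter has exactly one generic standard module. A module $\Ind_P^G\sigma$ is generic if and only if $\sigma$ is generic for the corresponding character of the Levi factor. An irreducible module is generic for some nondegenerate character if and only if its annihilator is a minimal primitive ideal.
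\end{theorem}

Let $\phi:W_\R\to{}^LG$ be a Langlands parameter, where $W_\R=\C^\times\cup j\C^\times$. Write $\phi(z)=z^\lambda\bar z^{\lambda'}$ and set $y=\exp(\pi i\lambda)\phi(j)$. Then $y^2=\exp(2\pi i\lambda)$, and $\phi$ is determined by its {\bf pair} $(y,\lambda)$. From now until Section~\ref{sec:DS},
\[\sG=Z_{\widehat G}(y^2)^0,\qquad \theta=\mathrm{Ad}(y),\qquad \sK=\sG^\theta.\]
The nonnegative eigenspaces of $\mathrm{ad}\,\lambda$ define a parabolic subgroup $\sP_\lambda\subseteq\sG$. Let $X_\lambda$ be the variety of its $\sG$-conjugates. Every $\sK$-orbit in $X_\lambda$ contains a point $\sP_{\lambda_1}$, with $\lambda_1\in\mathrm{Ad}(\sG)\lambda$, such that $(y,\lambda_1)$ is the pair of a parameter. This gives an injection
\[Y\longmapsto\phi_Y\]
from orbit closures in $X_\lambda$ to conjugacy classes of parameters \cite[Chapters 5, 6]{ABV}. Let $S(Y)$ be the generic standard module with parameter $\phi_Y$, and let $J(Y)$ be its Langlands quotient.

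\begin{remark}\label{rem:z}
We may and do assume that the derived group is simply connected. Indeed, pull all modules back to a $z$-extension, which is surjective on real points. Its kernel is an induced torus, whose dual has connected Galois invariants. Hence $\sG$ and $\sK$ only acquire central factors, and the orbits do not change.
\end{remark}

\subsection{Translation}
Conjugate so that $y^2\in\widehat H$ and $\lambda\in\mathrm{Lie}(\widehat H)$. Put $\sB=\widehat B\cap\sG$ and
\[\Lambda=\{\nu\in\mathrm{Lie}(\widehat H)\mid\exp(2\pi i\nu)=y^2\}.\]
This is a $\sW$-stable coset of the lattice $X^*(H)$ of algebraic characters. Let $\Lambda^+$ be its set of $\sB$-dominant elements. By Remark~\ref{rem:z}, each root of $\sG$ takes the value $1$ on $X^*(H)$. Thus for each simple reflection $s$ there is a $\mu\in\Lambda^+$ with stabilizer $\{1,s\}$. We say that $\mu$ is {\bf on the $s$-wall}.

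Let $\lambda,\mu\in\Lambda^+$ with $\lambda$ regular. There is a projection
\[\pr:X_\lambda=\sG/\sB\longrightarrow X_\mu=\sG/\sP_\mu.\]
Let $F$ be the irreducible algebraic representation with extremal weight $\mu-\lambda$. The {\bf translation functor} $\psi$ tensors with $F$ and projects to generalized infinitesimal character $\mu$. It is exact and has an exact two-sided adjoint $\psi^*$, defined using $F^*$. The adjunctions hold for all $\Ext$ groups. If $\mu$ is regular, $\psi$ is an equivalence. Put $\Theta=\psi^*\psi$.

The next theorem collects the known facts that we need.

\begin{theorem}[\cite{ABV,V81,KV,HMSW}]\label{thm:known}
Let $M$ be a standard module with parameter $\phi_Y$. In {\rm(I)} the infinitesimal character is arbitrary. In the other parts it is the regular element $\lambda$.
\begin{itemize}
\item[(I)] Every composition factor of the maximal proper submodule of $M$ has parameter $\phi_Z$ for some $Z\supsetneq Y$.
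\item[(II)] If $J$ is irreducible, then $\psi J$ is irreducible or zero. If it is nonzero, it determines $J$.
\item[(III)] $\psi M$ is a (possibly empty) direct sum of standard modules with parameter $\phi_{\pr(Y)}$.
\item[(IV)] If $Y=\pr^{-1}(\pr(Y))$, then $\psi J(Y)\neq0$.
\item[(V)] In the Grothendieck group, $\Theta M$ is an integer combination of standard modules with parameters $\phi_Z$, where $\pr(Z)=\pr(Y)$.
\item[(VI)] Let $J$ be irreducible with parameter $\phi_Z$. If $Z\not\subseteq Y$, then $\Ext^i(M,J)=0$ for all $i$. If $Z=Y$, then every extension $0\to J\to E\to M\to0$ in which $E$ has an infinitesimal character splits.
\end{itemize}
\end{theorem}

For (I) see \cite[Chapter 1]{ABV}. Parts (II)--(V) are the translation principle and the coherent continuation formulas \cite[Chapters 7, 8]{V81}, \cite[Chapters VII, XI]{KV}, in the parametrization of \cite[Chapters 8, 16]{ABV}. In (IV), the hypothesis on $Y$ keeps the singular complex and real simple roots out of the $\tau$-invariant, while a generic standard module has no compact imaginary simple root \cite{V78}. Part (VI) follows from (I) and the orthogonality of standard and costandard modules, which localize to $!$- and $*$-extensions from orbits \cite{HMSW}; see also \cite[Chapter 9]{V81}.

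Let $\cC_\mu$ be the category of modules whose composition factors have parameters $\phi_Z$ with $Z\subseteq X_\mu$. By (I), (III) and (V), $\psi$ maps $\cC_\lambda$ to $\cC_\mu$, and $\Theta$ preserves $\cC_\lambda$.

Translation of principal series is explicit. The module $\Ind_B^G(\chi)\otimes F=\Ind_B^G(\chi\otimes F)$ is filtered by the modules $\Ind_B^G(\chi e^\xi)$, where $\xi$ runs over the weights of $F$. Suppose $d\chi=u\lambda$, with $u$ in the Weyl group of $\widehat G$. The only weight $\xi$ of $F$ for which $u\lambda+\xi$ is conjugate to $\mu$ is the extremal weight $u(\mu-\lambda)$ \cite[Chapter 2]{Jantzen}. Therefore
\begin{equation}\label{eq:PS}
\psi\Ind_B^G(\chi)\cong\Ind_B^G(\chi e^{u(\mu-\lambda)}).
\end{equation}

\section{Whittaker models and closure order}\label{sec:W}

Say a module $M$ has {\bf Whittaker type} if it has exactly one generic composition factor, counted with multiplicity. Define $\cW(M)$ to be the quotient of $M$ by its largest nongeneric submodule. By Theorem~\ref{thm:Wh}, that submodule is the kernel of the map sending a vector to its Whittaker function. Thus $\cW(M)$ is the {\bf Whittaker model} of $M$.

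Call a module of Whittaker type a {\bf model} if its socle is irreducible and generic. Nonzero submodules of models are models. We will repeatedly use that
\begin{equation}\label{eq:unique}
\text{$\cW(M)$ is the only quotient of $M$ that is a model.}
\end{equation}
Indeed, the kernel of such a quotient map is nongeneric, and every nongeneric submodule maps to zero. By uniqueness of the functional, an embedding of models is, up to a scalar, an inclusion of spaces of Whittaker functions.

Write $\cW(Y)=\cW(S(Y))$. Its unique irreducible quotient is $J(Y)$.

\begin{lemma}\label{lem:translate}
\begin{itemize}
\item[(I)] $\psi$ and $\psi^*$ send nongeneric modules to nongeneric modules, and $\psi$ sends generic irreducible modules to generic irreducible modules.
\item[(II)] If $M$ has Whittaker type, so does $\psi M$, and $\psi\cW(M)\cong\cW(\psi M)$.
\item[(III)] $S(\pr(Y))$ is a direct summand of $\psi S(Y)$, with nongeneric complement. Hence $\psi\cW(Y)\cong\cW(\pr(Y))$.
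\end{itemize}
\end{lemma}
\begin{proof}
(I): A finite-dimensional algebraic representation $F$ has an $N$-stable filtration with trivial one-dimensional quotients. A nonzero Whittaker functional on $M\otimes F$, restricted to the first step on which it does not vanish, gives one on $M$. This proves the first assertion.

A generic irreducible $\pi$ is the generic constituent of some principal series $I$. By (\ref{eq:PS}), $\psi I$ is generic. The other constituents of $I$ have nongeneric translates, so $\psi\pi$ is generic. It is irreducible by Theorem~\ref{thm:known}(II).

(II): By (I), $\psi M$ and $\psi\cW(M)$ have Whittaker type. If $J$ is irreducible and nongeneric, then
\[\Hom(J,\psi\cW(M))=\Hom(\psi^*J,\cW(M))=0,\]
since $\psi^*J$ is nongeneric. So $\psi\cW(M)$ is a model, and (\ref{eq:unique}) applies.

(III): Combine (II) with Theorem~\ref{thm:known}(III).
\end{proof}

The next lemma lets us lift information from a wall.

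\begin{lemma}\label{lem:key}
Let $M,M'\in\cC_\lambda$ be models. Suppose that $\psi$ kills no nonzero quotient of $M$, and that $\psi M$ embeds in $\psi M'$. Then $M$ embeds in $M'$.
\end{lemma}
\begin{proof}
Let $f:\Theta M\to M$ be the counit, and let $f':\Theta M\to M'$ be adjoint to the given embedding. The map $\psi f$ is split surjective. So $\psi$ kills the cokernel of $f$, and $f$ is onto.

Let $\pi,\pi'$ be the socles of $M,M'$. By Lemma~\ref{lem:translate}, the socles of $\psi M,\psi M'$ are $\psi\pi,\psi\pi'$, and the embedding identifies them. By Theorem~\ref{thm:known}(II), $\pi\cong\pi'$. Naturality of the adjunction shows that $f$ and $f'$ map the submodule $\Theta\pi\subseteq\Theta M$ onto $\pi$ and $\pi'$, respectively. Since
\[\Hom(\Theta\pi,\pi)=\Hom(\psi\pi,\psi\pi)=\C,\]
these two restrictions have the same kernel $R$.

The module $\Theta M/R$ is an extension of $\Theta(M/\pi)$ by $\pi$. It has Whittaker type, because $\Theta(M/\pi)$ is nongeneric. The images of $f$ and $f'$ are quotients of it, and both are models. By (\ref{eq:unique}) they are isomorphic.
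\end{proof}

\begin{theorem}[Verma-BGG theorem for generic standard modules]\label{thm:BGG}
Let $\mu\in\Lambda^+$, and let $Y,Y'\subseteq X_\mu$ be orbit closures. The following are equivalent:
\begin{itemize}
\item[(I)] $Y'\subseteq Y$;
\item[(II)] there is a homomorphism $S(Y)\to S(Y')$ with generic image;
\item[(III)] $\Hom(S(Y),S(Y'))\neq0$;
\item[(IV)] $\cW(Y)\subseteq\cW(Y')$;
\item[(V)] $J(Y)$ is a composition factor of $S(Y')$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (II) implies (III), and by (\ref{eq:unique}) it implies (IV). Each of (III) and (IV) implies (V), since every nonzero quotient of $S(Y)$ maps onto $J(Y)$. Also (V) implies (I), by Theorem~\ref{thm:known}(I). It remains to deduce (II) from (I). We begin with a regular infinitesimal character $\lambda$.

\smallskip\noindent
{\sf (I) implies (IV), regular case:} We induct on $\dim Y$. If $Y$ is a closed orbit, then $Y'=Y$. Otherwise write $Y=Y_1\star s$ as in Lemma~\ref{lem:RS}(I), and let $\psi$ be translation to the $s$-wall. Since $\pr(Y')\subseteq\pr(Y)=\pr(Y_1)$, there is an orbit closure $Y_1'\subseteq Y_1$ with $\pr(Y_1')=\pr(Y')$. By induction, $\cW(Y_1)\subseteq\cW(Y_1')$. Lemma~\ref{lem:translate}(III) gives
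\[\psi\cW(Y)\cong\psi\cW(Y_1)\subseteq\psi\cW(Y_1')\cong\psi\cW(Y').\]
By Theorem~\ref{thm:known}(IV), $\psi J(Y)\ne0$, so $\psi$ kills no nonzero quotient of $\cW(Y)$. Now apply Lemma~\ref{lem:key}.

\smallskip\noindent
{\sf (I) implies (II), regular case:} A map between modules of Whittaker type has generic image exactly when it is an isomorphism on Whittaker functionals. Such maps are closed under composition. Thus, by Lemma~\ref{lem:RS}(II), we may assume $\dim Y'=\dim Y-1$.

Let $E\subseteq S(Y')$ be the preimage of $\cW(Y)\subseteq\cW(Y')$. There is an exact sequence
\[0\to D\to E\to\cW(Y)\to0,\]
where $D$ is the largest nongeneric submodule of $S(Y')$. A composition factor of $D$ has parameter $\phi_Z$ with $Z\supsetneq Y'$. By dimension, either $Z=Y$ or $Z\not\subseteq Y$. By Theorem~\ref{thm:known}(VI), there are no nonsplit extensions of $S(Y)$ by $D$ among modules with infinitesimal character $\lambda$. Hence $S(Y)\to\cW(Y)$ lifts to $E$, and the lift has generic image.

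\smallskip\noindent
{\sf (I) implies (II), general case:} Choose a regular $\lambda\in\Lambda^+$ and a map
\[S(\pr^{-1}(Y))\to S(\pr^{-1}(Y'))\]
with generic image. Its translate to $\mu$ has generic image. By Lemma~\ref{lem:translate}(III), so does its component $S(Y)\to S(Y')$.
\end{proof}

\begin{corollary}\label{cor:open}
The generic constituent of every $S(Y)$ is $J(X_\mu)$. The model $\cW(Y)$ is irreducible if and only if $Y=X_\mu$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:known}(I), $S(X_\mu)$ is irreducible. By Theorem~\ref{thm:BGG}, it embeds in $\cW(Y)$. Equality forces $J(Y)=J(X_\mu)$.
\end{proof}

\section{Barbasch-Evens-Magyar varieties and induced representations}\label{sec:main}

Let $P\supseteq B$ be a parabolic subgroup with Levi factor $L\supseteq H$. Let $\widehat P\supseteq\widehat B$ be the dual parabolic subgroup and $\widehat P^-$ its opposite. Suppose $\sigma$ is an irreducible module of $L$. Its parameter takes values in ${}^LL\subseteq{}^LG$. From the pair of this parameter we form $\sG$, $\sK$ and the partial flag variety $X$, as in Section~\ref{sec:background}. Let $x\in X$ be the point given by the pair.

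\begin{definition}\label{def:Y}
Let $\sR=\widehat P\cap\sG$ and $\sR^-=\widehat P^-\cap\sG$. These are opposite $\theta$-stable parabolic subgroups of $\sG$. Define
\[Y(\sigma):=\overline{\sK\sR x}\subseteq X.\]
\end{definition}

Since $\sR x$ is irreducible, $Y(\sigma)$ is an orbit closure. We will see that it is the image of a BEM variety.

\begin{theorem}\label{thm:main}
Suppose $\sigma$ is irreducible and $I=\Ind_P^G\sigma$ is generic.
\begin{itemize}
\item[(I)] $S(Y(\sigma))$ is a quotient of $I$, and $\cW(I)=\cW(Y(\sigma))$.
\item[(II)] Every irreducible quotient of $I$ has parameter $\phi_Z$ for some $Z\subseteq Y(\sigma)$.
\item[(III)] The generic constituent of $I$ is $J(X)$. It is a quotient of $I$ if and only if $\sR x$ meets the open $\sK$-orbit. It is a submodule of $I$ if and only if $\sR^-x$ meets the open $\sK$-orbit.
\item[(IV)] For an orbit closure $Y'\subseteq X$, we have $\Hom(I,S(Y'))\neq0$ if and only if $Y'\subseteq Y(\sigma)$.
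\end{itemize}
\end{theorem}

\subsection{Principal series}
First let $P=B$, so that $y\in{}^LH$. Then $\sB$ is $\theta$-stable, and $Y_0=\sK\sB/\sB$ is closed. For each $\nu\in\Lambda$, the pair $(y,\nu)$ defines a character $\chi_\nu$ of $H$ with differential $\nu$. We have $\chi_{\nu+\xi}=\chi_\nu e^\xi$ for $\xi\in X^*(H)$, as one checks on the indecomposable real tori $\R^\times$, $S^1$ and $\C^\times$.

Write $I(\nu)=\Ind_B^G\chi_\nu$. If $\nu=w\mu$ with $w\in\sW$ and $\mu\in\Lambda^+$, then $x=w\sP_\mu\in\sG/\sP_\mu$, and so
\begin{equation}\label{eq:YBEM}
Y(\chi_{w\mu})=\pr(Y_0\star w).
\end{equation}
This is the image of $\bem$ for any reduced word $Q$ of $w$.

Fix a regular $\lambda\in\Lambda^+$. By (\ref{eq:PS}), $\psi I(w\lambda)\cong I(w\mu)$.

\begin{lemma}\label{lem:ses}
We have $I(\lambda)\cong S(Y_0)$. If $\mu$ is on the $s$-wall and $ws>w$, there is an exact sequence
\[0\to I(w\lambda)\to\Theta I(w\lambda)\to I(ws\lambda)\to0.\]
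\end{lemma}
\begin{proof}
If the real part of $\lambda$ is strictly dominant for $B$, then $I(\lambda)$ is a generic standard module with parameter $\phi_{Y_0}$. There are such elements in $\Lambda^+$. Translation from one of them to any other regular element is an equivalence, so the first assertion follows from (\ref{eq:PS}) and Lemma~\ref{lem:translate}(III).

Next, $\Theta I(w\lambda)\cong\psi^*I(w\mu)$. By the statement on weights preceding (\ref{eq:PS}), exactly two weights of $F^*$ contribute to this module, namely $w(\lambda-\mu)$ and $ws(\lambda-\mu)$. They give the subquotients $I(w\lambda)$ and $I(ws\lambda)$. Since $ws>w$, their difference $w\lambda-ws\lambda$ is a positive multiple of a root of $N$. Hence $F^*$ has a $B$-stable filtration in which the first weight precedes the second.
\end{proof}

In particular, every $I(w\lambda)$ lies in $\cC_\lambda$, and every $I(w\mu)$ lies in $\cC_\mu$.

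Say that $M\in\cC_\lambda$ is {\bf carried by} an orbit closure $Y$ if $\Ext^i(M,J)=0$ for all $i$ and all irreducible $J\in\cC_\lambda$ whose parameter $\phi_Z$ has $Z\not\subseteq Y$.

\begin{lemma}\label{lem:carried}
Let $\mu\in\Lambda^+$. If $M$ is carried by $Y$, then $\Theta M$ is carried by $Y^+=\pr^{-1}(\pr(Y))$.
\end{lemma}
\begin{proof}
In the Grothendieck group of $\cC_\lambda$, let $A$ be the span of the irreducible modules with parameters $\phi_Z$, $Z\not\subseteq Y^+$. By Theorem~\ref{thm:known}(I), $A$ is also the span of the standard modules with these parameters. The condition on $Z$ depends only on $\pr(Z)$, so $\Theta$ preserves $A$ by Theorem~\ref{thm:known}(V). Thus if $J$ is irreducible with class in $A$, the composition factors of $\Theta J$ have classes in $A$. It follows that
\[\Ext^i(\Theta M,J)=\Ext^i(M,\Theta J)=0.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:PS}
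Theorem~\ref{thm:main}{\rm(I),(II)} hold when $P=B$.
\end{proposition}
\begin{proof}
We follow the construction of $\bem$, one letter of $Q$ at a time.

\begin{claim}\label{claim}
$I(w\lambda)$ is carried by $Y_0\star w$, and $\cW(I(w\lambda))\cong\cW(Y_0\star w)$.
\end{claim}
\noindent\emph{Proof of Claim:}
For $w=1$, use Lemma~\ref{lem:ses} and Theorem~\ref{thm:known}(VI). Suppose the claim holds for $w$ and that $ws>w$. Put $Y=Y_0\star w$, so that $Y\star s=Y_0\star ws$. Take $\mu$ on the $s$-wall.

By Lemma~\ref{lem:carried}, the first two terms of the sequence in Lemma~\ref{lem:ses} are carried by $Y\star s$. Hence so is the third.

Now let $M=\cW(I(ws\lambda))$ and $M'=\cW(Y\star s)$. Since $ws\mu=w\mu$, Lemma~\ref{lem:translate} and the induction hypothesis give
\[\psi M\cong\cW(I(w\mu))\cong\psi\cW(I(w\lambda))\cong\psi\cW(Y)\cong\cW(\pr(Y))\cong\psi M'.\]
If $\psi E=0$, then $\Hom(\Theta I(w\lambda),E)=0$. As $M$ is a quotient of $\Theta I(w\lambda)$, it has no nonzero quotient killed by $\psi$. The same holds for $M'$, by Theorem~\ref{thm:known}(IV). By Lemma~\ref{lem:key}, each of $M,M'$ embeds in the other. They have finite length, so they are isomorphic.\qed

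\smallskip\noindent
{\sf Proof of (I):} Let $Y=Y_0\star w$, and let $D$ be the kernel of $S(Y)\to\cW(Y)$. Its composition factors have parameters $\phi_Z$ with $Z\supsetneq Y$. By the claim, $\Ext^1(I(w\lambda),D)=0$. So the surjection $I(w\lambda)\to\cW(Y)$ lifts to $S(Y)$. The lift is onto, since $D$ lies in the unique maximal proper submodule of $S(Y)$. For arbitrary $\mu\in\Lambda^+$, translation now gives surjections
\[I(w\mu)\to\psi S(Y)\to S(\pr(Y)).\]
In view of (\ref{eq:YBEM}) and (\ref{eq:unique}), this proves (I).

\smallskip\noindent
{\sf Proof of (II):} An irreducible quotient of $I(w\mu)=\psi I(w\lambda)$ has the form $\psi J$ for a composition factor $J$ of $I(w\lambda)$. Let $\phi_Z$ be the parameter of $J$. We have
\[\Hom(\Theta I(w\lambda),J)=\Hom(I(w\mu),\psi J)\ne0.\]
The claim and Lemma~\ref{lem:carried} give $\pr(Z)\subseteq\pr(Y)$. By Theorem~\ref{thm:known}(III), $\psi J$ has parameter $\phi_{\pr(Z)}$.
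\end{proof}

The generic constituent of a module $M$ of Whittaker type is a quotient exactly when $\cW(M)$ is irreducible. So Corollary~\ref{cor:open} yields:
\begin{equation}\label{eq:dense}
\text{the generic constituent of $\Ind_B^G\chi$ is a quotient}\iff Y(\chi)=X.
\end{equation}

\subsection{General parabolic subgroups}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sR=\sL{\sf U}$, where $\sL=\widehat L\cap\sG$ and ${\sf U}$ is the unipotent radical. The partial flag variety attached to $\sigma$ as a module of $L$ is $\sL x$, and its symmetric subgroup is $\sK\cap\sL$.

Let $\sigma'$ be any irreducible module of $L$ whose parameter comes from an orbit in $\sL x$. By the dual form of the subrepresentation theorem, $\sigma'$ is a quotient of some $\Ind_{B\cap L}^L\chi'$. As noted after Lemma~\ref{lem:ses}, the parameter of $\sigma'$ also comes from the partial flag variety that $\chi'$ defines for $L$. Hence, after conjugation by an element of $\widehat L$, the pair of $\chi'$ has first entry $y$ and defines a point $x'\in\sL x$. The same conjugation takes $\widehat B$ to a subgroup of $\widehat P$. Let $\sB'\subseteq\sR$ be the intersection of this subgroup with $\sG$. Then
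\begin{equation}\label{eq:contain}
Y(\chi')=\overline{\sK\sB'x'}\subseteq\overline{\sK\sR x}=Y(\sigma).
\end{equation}
The module $\Ind_P^G\sigma'$ is a quotient of $\Ind_B^G\chi'$. So Proposition~\ref{prop:PS} shows that
\begin{equation}\label{eq:bound}
\text{irreducible quotients of $\Ind_P^G\sigma'$ have parameters $\phi_Z$ with $Z\subseteq Y(\sigma)$.}
\end{equation}
The case $\sigma'=\sigma$ is (II).

For (I), take $\sigma'=\sigma$ and write $\chi$ for $\chi'$. Since $\sigma$ is generic, (\ref{eq:dense}) for the group $L$ says that $(\sK\cap\sL)(\sB'\cap\sL)x'$ is dense in $\sL x$. Therefore
\[(\sK\cap\sL)\sB'x'={\sf U}(\sK\cap\sL)(\sB'\cap\sL)x'\]
is dense in $\sR x$, and (\ref{eq:contain}) is an equality. Thus $Y:=Y(\sigma)=Y(\chi)$ is the image of a BEM variety, and there is a surjection $f:\Ind_B^G\chi\to S(Y)$.

Let $E$ be the kernel of $\Ind_B^G\chi\to I$. We show that $f(E)=0$. Since $I$ is generic, $E$ is not, so $f(E)$ is a proper submodule of $S(Y)$. If it were nonzero, $E$ would have an irreducible quotient with parameter $\phi_Z$, $Z\supsetneq Y$. But $E$ is filtered by modules $\Ind_P^G\sigma'$, where $\sigma'$ runs over composition factors of $\Ind_{B\cap L}^L\chi$. One of these modules would have the same quotient, contradicting (\ref{eq:bound}). Hence $f$ factors through $I$, and (I) follows from (\ref{eq:unique}).

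The first two assertions of (III) follow from (I) and Corollary~\ref{cor:open}. For the third, put $\pi=J(X)$. It is a submodule of $I$ if and only if its contragredient $\pi^\vee$ is a quotient of $\Ind_P^G\sigma^\vee$. By the last statement of Theorem~\ref{thm:Wh}, $\pi^\vee$ is generic for some nondegenerate character. The criterion for quotients does not depend on that character, so we may apply it. The parameter of $\sigma^\vee$ is obtained from that of $\sigma$ by the Chevalley involution \cite{AV}. This involution preserves $\widehat L$ and exchanges $\widehat P$ with $\widehat P^-$. Thus the criterion for $\sigma^\vee$ says that $\sR^-x$ meets the open orbit.

Finally we prove (IV). If $Y'\subseteq Y(\sigma)$, compose the surjection in (I) with a map from Theorem~\ref{thm:BGG}. Conversely, take an irreducible quotient of the image of a nonzero map $I\to S(Y')$, say with parameter $\phi_Z$. Then $Y'\subseteq Z\subseteq Y(\sigma)$, by Theorem~\ref{thm:known}(I) and part (II).
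\end{proof}

\begin{corollary}\label{cor:subword}
Let $\mu\in\Lambda^+$. Let $w$ be the longest element of its coset modulo the stabilizer of $\mu$, and let $Q$ be a reduced word for $w$. The following are equivalent:
\begin{itemize}
\item[(I)] the generic constituent of $I(w\mu)$ is a quotient;
\item[(II)] $\bem\to\sG/\sB$ is surjective;
\item[(III)] $Q$ has a subword $(t_1,\ldots,t_k)$ with
$Y_0\subsetneq Y_0\star t_1\subsetneq\cdots\subsetneq Y_0\star t_1\star\cdots\star t_k=\sG/\sB$;
\item[(IV)] $[Y_0]\cdot[X_{w^{-1}}]\neq0$ in $H^*(\sG/\sB)$.
\end{itemize}
\end{corollary}
\begin{proof}
By the choice of $w$, the variety $Y_0\star w$ is a union of fibers of $\pr$. So (I) and (II) are equivalent by (\ref{eq:YBEM}) and (\ref{eq:dense}). To get (III) from (II), delete the letters that do not change the orbit closure. The converse holds because $Y\subseteq Y\star s$ and $\star s$ preserves inclusions.

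Lastly, $g\sB\in\sK X_w$ if and only if $Y_0$ meets $gX_{w^{-1}}$. By Kleiman's transversality theorem, this holds for every $g$ if and only if the product in (IV) is nonzero.
\end{proof}

The classes $[Y_0]$ and the paths in (III) are related by M.~Brion's formula \cite{Brion}. For the classical pairs, explicit descriptions may be found in E.~Marberg-B.~Pawlowski \cite{MP} and the references therein.

\begin{remark}
Suppose $\sigma$ is tempered up to a strictly dominant twist, with pair $(y,\lambda)$. Choose a $\theta$-stable maximal torus of $\sL$ whose Lie algebra contains $\lambda$. Each root $\alpha$ of ${\sf U}$ has $\alpha(\lambda)+(\theta\alpha)(\lambda)>0$, so its root space lies in $\mathrm{Lie}(\sK)+\mathrm{Lie}(\sP_\lambda)$. Hence $\sK\sR^-x$ is dense. In this chamber, Theorem~\ref{thm:main}(III) recovers the result of \cite{CS}.
\end{remark}

\section{Induced representations in type $A$}\label{sec:A}

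Let $G=GL_n(\R)$. Every standard module is generic, and H.~Jacquet \cite[Section 2]{Jacquet} proved that it maps injectively to its Whittaker model. That is, $S(Y)=\cW(Y)$. We obtain the full analogue of the theorems of \cite{Verma,BGG}.

\begin{theorem}\label{thm:A}
For $GL_n(\R)$ and any infinitesimal character,
\[\dim\Hom(S(Y),S(Y'))=\begin{cases}1&\text{if $Y'\subseteq Y$,}\\0&\text{otherwise,}\end{cases}\]
and every nonzero map is injective. If $\sigma$ is irreducible and generic, the Whittaker model of $\Ind_P^G\sigma$ is the standard module $S(Y(\sigma))$.
\end{theorem}
\begin{proof}
The image of a nonzero map $S(Y)\to S(Y')$ is a model, so the map is injective by (\ref{eq:unique}). A map is therefore determined by its restriction to the irreducible socles, and the dimension is at most one. Now apply Theorems~\ref{thm:BGG} and~\ref{thm:main}.
\end{proof}

Standard modules whose parameters do not lie in a common variety $X_\mu$ have no common composition factor, by Theorem~\ref{thm:known}(I). So Theorem~\ref{thm:A} accounts for all maps between standard modules.

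We now make $Y(\chi)$ explicit. Let
\[\chi(t_1,\ldots,t_n)=\prod_i|t_i|^{a_i}\,\mathrm{sgn}(t_i)^{\epsilon_i}.\]
For simplicity, assume the $a_i$ are distinct integers. (In general one treats each class of exponents modulo $\Z$ separately, and projects to a partial flag variety if there are repetitions.) Put $\eta_i=(-1)^{a_i+\epsilon_i}$. Then $\sG=\GL_n$ and $\theta$ is conjugation by $\mathrm{diag}(\eta_1,\ldots,\eta_n)$. Thus $\sK=\GL_p\times\GL_q$, where $p$ and $q$ count the two signs.

The orbits are indexed by {\bf clans}: strings $c_1\cdots c_n$ of signs and of pairs of equal numbers, called mates, in which the signs sum to $p-q$. The closed orbit $Y_0$ is the clan $\eta_1\cdots\eta_n$. Let $\lambda_1>\cdots>\lambda_n$ be the $a_i$ in decreasing order. The standard module of a clan is induced, in dominant order, from the following blocks. Mates in positions $i<j$ give the essentially discrete series of $GL_2(\R)$ with infinitesimal character $(\lambda_i,\lambda_j)$. A sign $c_i$ gives the character $|t|^{\lambda_i}\mathrm{sgn}(t)^\epsilon$ with $(-1)^{\lambda_i+\epsilon}=c_i$.

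By \cite{MO,Yamamoto}, the operation $\star s_i$ replaces $c_ic_{i+1}$ by a new pair of mates if they are opposite signs. It interchanges $c_i$ and $c_{i+1}$ if
\begin{itemize}
\item $c_i$ is a sign and $c_{i+1}$ has its mate to the right;
\item $c_{i+1}$ is a sign and $c_i$ has its mate to the left; or
\item they are different numbers, and the mate of $c_i$ is to the left of the mate of $c_{i+1}$.
\end{itemize}
Otherwise it fixes the clan. By (\ref{eq:YBEM}) we have:

\begin{corollary}\label{cor:sort}
Sort $(a_1,\ldots,a_n)$ into decreasing order by a shortest sequence of adjacent transpositions. Apply the corresponding operations $\star s_i$, in the same order, to $\eta_1\cdots\eta_n$. The result is the clan of the Whittaker model of $\Ind_B^G\chi$.
\end{corollary}

\begin{example}
Let $a=(2,0,3,1)$ and let all $\epsilon_i=0$. The sequence $s_2,s_3,s_1$ sorts $a$, and gives
\[{+}{+}{-}{-}\ \to\ {+}11{-}\ \to\ {+}1{-}1\ \to\ 1{+}{-}1.\]
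So $Y(\chi)$ is the singular orbit closure $Y_{1+-1}$ studied in \cite{EWY}. The open orbit is $1221$, so the generic constituent is not a quotient.\qed
\end{example}

\begin{example}
Let $\lambda=(2,1,0)$ and $(p,q)=(2,1)$. The open orbit is $1{+}1$. Eighteen principal series have $J(Y_{1+1})$ as generic constituent. Their clans $Y(\chi)$ are:
\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
\eta\ \backslash\ a&(2,1,0)&(1,2,0)&(2,0,1)&(0,2,1)&(1,0,2)&(0,1,2)\\ \hline\hline
{+}{+}{-}&{+}{+}{-}&{+}{+}{-}&{+}11&{+}11&1{+}1&1{+}1\\ \hline
{+}{-}{+}&{+}{-}{+}&11{+}&{+}11&1{+}1&1{+}1&1{+}1\\ \hline
{-}{+}{+}&{-}{+}{+}&11{+}&{-}{+}{+}&1{+}1&11{+}&1{+}1\\ \hline
\end{array}
\]
Exactly seven of them have $J(Y_{1+1})$ as a quotient.\qed
\end{example}

\section{Discrete series for the ${\sf GL}_p\times{\sf GL}_p$ case}\label{sec:DS}

We conclude with the obstruction to removing genericity.

\begin{theorem}\label{thm:universal}
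Let $\mathfrak p\subseteq\mathfrak{gl}_p$ be a parabolic subalgebra. There is a discrete series $\pi$ of $U(p,p)$ with the following property. For any two generalized Verma modules $M_1,M_2$ in the principal block of $\mathcal O^{\mathfrak p}$, there is a principal series $I$ of $U(p,p)$ with
\[\dim\Hom(\pi,I)=\dim\Hom(M_1,M_2).\]
\end{theorem}

In this section the orbits lie in the flag variety of $U(p,p)$ itself, rather than that of a dual group. Let $U=\C^p$, let $\theta=\mathrm{diag}(1,-1)$ on $U\oplus U$, and let $\sK=\GL(U)\times\GL(U)$. A closed $\sK$-orbit $Y$ of complete flags in $U\oplus U$ defines a discrete series $\pi_Y$ with trivial infinitesimal character. We use the following standard consequence of the work of A.~Beilinson-J.~Bernstein (cf.~\cite{MO}).

\begin{theorem}[\cite{BB}]\label{thm:BB}
Let $C$ be a Schubert cell relative to a flag in the open $\sK$-orbit. There is a principal series $I$ such that, for every closed orbit $Y$,
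\[\dim\Hom(\pi_Y,I)=\dim H^d(Y\cap C;\C),\qquad d=\dim(Y\cap C).\]
\end{theorem}

Indeed, the intertwining functors of \cite{BB} identify one weight space of $H_0(\mathfrak n,\pi_Y)$ with the top de Rham cohomology over $C$ of the $\mathcal D$-module of $\pi_Y$. The cell $C$ is transverse to $Y$, so this is $H^d(Y\cap C;\C)$. Frobenius reciprocity then gives the formula, since $H\cong(\C^\times)^p$ is connected. The varieties $Y\cap C$ are the open strata of the analogues of brick varieties introduced in \cite{EWY}.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By \cite[Section 3.5]{BGS}, the principal block of $\mathcal O^{\mathfrak p}$ is equivalent to the category of Schubert-constructible perverse sheaves on a variety $\mathrm{Fl}(n_1,\ldots,n_r;U)$ of partial flags, where $0=n_0<n_1<\cdots<n_r=p$. Generalized Verma modules correspond to the extensions by zero $\Delta_u$ of the shifted constant sheaves on the cells $C_u$.

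Let the cells $C_u$ be defined by a complete flag $E_\bullet$, and the opposite cells $C^v$ by an opposite flag $E'_\bullet$. The cell $C^v$ is a transverse slice to $C_v$, and a one-parameter subgroup contracts it to a point. So the costalk of $\Delta_u$ along $C_v$ is its compactly supported cohomology on $C^v$. With $d=\dim C_u-\dim C_v$, this gives
\begin{equation}\label{eq:verma}
\Hom(\Delta_v,\Delta_u)\cong H^d_c(C_u\cap C^v;\C)\cong H^d(C_u\cap C^v;\C)^*.
\end{equation}
The second isomorphism is Poincar\'e duality, as $C_u\cap C^v$ is empty or smooth of dimension $d$. By Theorem~\ref{thm:BB}, it suffices to realize $C_u\cap C^v$ as $Y\cap C$, with $Y$ independent of $u,v$.

Let $Y$ be the closed orbit of the clan
\[\gamma=(+)^{m_1}(-)^{m_1}\cdots(+)^{m_r}(-)^{m_r},\qquad m_k=n_k-n_{k-1}.\]
Its points correspond to pairs $(A_\bullet,B_\bullet)$ of complete flags in $U$. The $k$-th space of the flag is $F_k=A_i\oplus B_j$, where $i$ and $j$ count the plus and minus signs among the first $k$ entries of $\gamma$.

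Define a flag in $U\oplus U$ by
\[D_i=\{(e,e)\mid e\in E_i\},\qquad D_{p+i}=\{(a,b)\mid a-b\in E_i'\}\qquad(0\le i\le p).\]
For $i\le p$ we have $\theta D_i\cap D_{2p-i}\cong E_i\cap E'_{p-i}=0$. Thus $\theta D_\bullet$ is opposite to $D_\bullet$, and $D_\bullet$ lies in the open orbit.

A Schubert cell relative to $D_\bullet$ is specified by three data:
\begin{itemize}
\item the set of $k$ at which $\dim(F_k\cap D_p)$ jumps;
\item the cell, relative to $E_\bullet$, of the flag induced on $D_p\cong U$; and
\item the cell, relative to $E'_\bullet$, of the flag induced on $(U\oplus U)/D_p\cong U$.
\end{itemize}
Define $C$ as follows. The jumps are the positions of the minus signs of $\gamma$. The two cells of complete flags in $U$ are those that project isomorphically onto $C_u$ and $C^v$, respectively.

For $F_k=A_i\oplus B_j$, the intersection with $D_p$ is $A_i\cap B_j$, and the image modulo $D_p$ is $A_i+B_j$. The jumps are as prescribed if and only if $B_j\subseteq A_i$ at every step. By the shape of $\gamma$, this means that $A_{n_k}=B_{n_k}$ for all $k$. In that case the two induced flags are $B_\bullet$ and $A_\bullet$. Hence taking the common partial flag is an isomorphism $Y\cap C\cong C_u\cap C^v$, and (\ref{eq:verma}) completes the proof.
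\end{proof}

When $\mathfrak p$ is a Borel subalgebra, $\gamma$ is alternating and $\pi_Y$ is generic. In that case Theorem~\ref{thm:main} decides which of the spaces in Theorem~\ref{thm:universal} are nonzero, just as \cite{Verma,BGG} do on the side of Verma modules.

\end{document}
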